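\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Infinite-order transition for truncated linear statistics]
{The Infinite-Order Phase Transition for Truncated Linear Statistics of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the sum of a function $f$ over a fixed fraction of the largest eigenvalues of a $\beta$-ensemble. Grabsch, Majumdar and Texier predicted that the large deviations of this sum exhibit a universal phase transition of infinite order, and Grabsch predicted a second such transition when $f$ is not monotone. We prove both predictions for all $\beta>0$ and all regular analytic potentials, with any number of cuts and with soft or hard edges. We obtain (1) the limiting density in the two phases; (2) the exact leading term of the essential singularity of the free energy, and a convergent series in exponentially small terms for its derivative; (3) estimates for finite $N$ which are uniform across the transition; (4) the singularity of the rate function, and a double scaling law for the spectral gap when the coupling is of order $1/\log N$.
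\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_N$ be points of an interval $J$, and let $x_{(1)}\le\dots\le x_{(N)}$ be their increasing rearrangement. The \emph{truncated linear statistic} of the top $k$ points is
\begin{equation}
s_N=\frac1N\sum_{j>N-k}f(x_{(j)}),\qquad \ka=\frac kN .
\end{equation}
This paper is about the partition function
\begin{equation}\label{Z}
Z_N(t,\ka)=\int_{J^N}\prod_{i<j}|x_i-x_j|^\beta\,
e^{-\frac{\beta N}2\left(\sum_jV(x_j)-tNs_N\right)}\prod_j w(x_j)\,dx_j
\end{equation}
and the free energy
\begin{equation}
F_N(t,\ka)=-\frac{2}{\beta N^2}\log Z_N(t,\ka).
\end{equation}
At $t=0$ the integrand defines the $\beta$-ensemble with potential $V$, and $Z_N(t,\ka)/Z_N(0,\ka)$ is the Laplace transform of $s_N$ in that ensemble. For $f(x)=x$, $Ns_N$ is the sum of the $k$ largest eigenvalues.

Grabsch, Majumdar and Texier \cite{GMT} predicted that for every ensemble and every monotone $f$ there is a phase transition of infinite order at $t=0$, that is, at the typical value of $s_N$. On one side a gap separates the top $k$ eigenvalues from the others. On the other side the density has a logarithmic peak. Grabsch \cite{G} predicted a second line of such transitions, where the boundary between the two groups of eigenvalues crosses an extremum of $f$.

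We prove these predictions by embedding both phases in one analytic family of densities. The family has an extra parameter $\om$, which vanishes in the gapless phase and solves a transcendental equation in the other phase. The results below hold near any \emph{critical point} $(t_*,\ka_*)$, as defined in Section \ref{s:hyp}. This includes $t_*=0$ for every regular $V$, when the boundary between the two groups lies in the bulk.

\begin{enumerate}
\item There are analytic functions $\ga_0(t,\ka)$ and $v_0(t,\ka)>0$ such that the phase is decided by the sign of $a=tf'(\ga_0)/v_0$. For $a<0$ the limiting density has a logarithmic peak. For $a>0$ it has a gap of width asymptotic to $2e^{-1/a}$.
\item The limiting free energy $F$ is infinitely differentiable. For $a\le0$ it equals a function $F^{\reg}$ which is analytic across the transition, and for $a>0$,
\[
F-F^{\reg}\sim\frac{v_0^2}{16\pi^2}\,a^2e^{-2/a}.
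\]
Moreover, $\partial_tF$ is a convergent power series in $a^{-4}e^{-2/a}$.
\item Uniformly across the transition, $F_N$, $s_N$ and the empirical distribution function are within $O(N^{-1}\log^3N)$ of their limits.
\item The rate function of $s_N$ is smooth and has an explicit essential singularity at its minimum. The spacing $x_{(N-k+1)}-x_{(N-k)}$ becomes mesoscopic at an explicit threshold for $t\log N$.
\end{enumerate}

The picture in results (1) and (2) was found in \cite{GMT} for the Laguerre ensemble with $f=\sqrt x$, and in \cite{G} for the Gaussian ensemble with $f=x^2$. Both papers argue that it is universal. They solve the saddle point equations of a formal path integral, with an assumed form of the support. To our knowledge no proof was available, even in these two examples. Rigorous results on $s_N$ concern typical fluctuations, such as the central limit theorem of Bao, Pan and Zhou \cite{BPZ} for Wigner matrices. The theorem of Ben Arous and Guionnet \cite{BG} reduces large deviations to a variational problem, but does not give the regularity of its value.

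In result (1) we continue the end-point equations through the critical point by the implicit function theorem. Bleher and Its \cite{BI} proved one-sided analyticity for singular analytic potentials in this way, using a Jacobian of Kuijlaars and McLaughlin \cite{KM}. Here the potential has a moving corner and the equations contain the logarithm of the gap, so the main task is to find variables in which they are analytic. In result (3) we use random Lagrange polynomials, an idea of Ameur \cite{A} (see \cite{AMR} for the real line), and a weighted form of the discrepancy theorem of Blatt and Totik \cite{B,T}. All our results are local. Other transitions may occur far from the critical points.

Section \ref{s:hyp} states the hypotheses and verifies them for the two predicted transitions. Section \ref{s:fam} constructs the analytic family, and Section \ref{s:free} computes the singularity of $F$. Section \ref{s:N} treats finite $N$. In Section \ref{s:ld} we derive the large deviations and the double scaling limit. The discrepancy estimate is proved in the appendix.

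\section{Critical Points of the Equilibrium Problem}\label{s:hyp}

The following assumptions are in force throughout.

\medskip
\noindent{\it Hypothesis A.}
\begin{enumerate}
\item[(a)] $V$ is real analytic at every point of $J$. Near an end of $J$ which does not belong to $J$, it is monotone and tends to $+\infty$. At an infinite end, $\liminf V(x)/\log|x|>2$.
\item[(b)] $f$ is locally H\"older on $J$, and real analytic at every point of $J$ except possibly the left end. Also $|f|\le C(1+|V|)$.
\item[(c)] $w$ is a product of factors $|x-b|^{\alpha_b}$, $\alpha_b>-1$, over the ends $b$ of $J$ which belong to $J$.
\end{enumerate}
\medskip

For a measure $\mu$ put $U(z)=\int\log|z-x|\,d\mu(x)$ and $I(\mu)=-\int U\,d\mu$. The equilibrium measure of a continuous confining potential $W$ is the probability measure on $J$ which minimizes $E_W(\mu)=I(\mu)+\int Wd\mu$. It is characterized by the existence of a constant $\ell$ such that
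\begin{equation}\label{EL}
\zeta:=W-2U-\ell\quad\text{vanishes on the support and is nonnegative on }J.
\end{equation}
Every polynomial $P$ of degree at most $N$ then satisfies
\begin{equation}\label{BW}
|P(z)|\le e^{N(U(z)+\ell/2)}\max_{\operatorname{supp}\mu}|P|e^{-NW/2},\qquad z\in\C.
\end{equation}
See \cite[Chapter I and Theorem III.2.1]{ST}.

We call the measure \emph{regular} if its support consists of finitely many intervals $[z_{2i-1},z_{2i}]$, $i=1,\dots,n$, if $\zeta>0$ off the support, and if its density has the following properties. It is continuous and positive inside the intervals. It is of exact order $|x-z_i|^{1/2}$ at the end-points interior to $J$ (soft edges), and of exact order $|x-z_i|^{-1/2}$ at the other end-points (hard edges).

With $x\vee c=\max(x,c)$, and $Q_\mu$ the quantile function of $\mu$, set
\begin{align}
W_{t,c}(x)&=V(x)-tf(x\vee c),\\
\cE_{t,\ka}(\mu)&=I(\mu)+\int Vd\mu-t\int_{1-\ka}^1f(Q_\mu(u))\,du.
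\end{align}
We call $(t_*,\ka_*)$ a \emph{critical point} if it satisfies the next hypothesis.

\medskip
\noindent{\it Hypothesis C.} There is an interior point $c_*$ of $J$ such that
\begin{enumerate}
\item[(a)] $t_*f'(c_*)=0$;
\item[(b)] $W_{t_*,c}(x)-W_{t_*,c}(c_*)\ge2\log(1+|x|)+\ep|V(x)|-C$ for some $\ep,C>0$ and all $x,c\in J$;
\item[(c)] the equilibrium measure $\mu_*=\rho_*dx$ of $W_{t_*,c_*}$ is regular, $c_*$ is interior to its support, and $\mu_*((c_*,\infty))=\ka_*$;
\item[(d)] $\mu_*$ is the only minimizer of $\cE_{t_*,\ka_*}$ among compactly supported probability measures on $J$.
\end{enumerate}

\begin{prop}\label{p:cases}
Let $c_*$ be interior to the support of the equilibrium measure $\mu_*$ of $W_{t_*,c_*}$, and put $\ka_*=\mu_*((c_*,\infty))$. Then Hypothesis C holds in each of the following cases:
\begin{enumerate}
\item[(i)] $t_*=0$ and the equilibrium measure of $V$ is regular;
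\item[(ii)] $J=\R$, $f'(c_*)=0$, $V''\ge\ep$ and $V''-t_*f''\ge\ep V''$ for some $\ep\in(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (i) is immediate. In case (ii), for every $c$ the function $W_{t_*,c}'-\ep V'-(1-\ep)V'(c_*)$ is $\le0$ to the left of $c_*$ and $\ge0$ to the right. Integration gives (b). The potential $W=W_{t_*,c_*}$ is uniformly convex and $W'$ is locally Lipschitz. Hence the support is one interval, $\zeta>0$ outside it, and
\[
\rho_*(x)=\frac{\sqrt{(z_2-x)(x-z_1)}}{2\pi^2}\int_{z_1}^{z_2}\frac{W'(x)-W'(y)}{x-y}\,\frac{dy}{\sqrt{(z_2-y)(y-z_1)}};
\]
see \cite[Chapter IV]{ST}. This gives (c).

For (d) we use displacement convexity, as in \cite{Bl}. Varying $\mu_*$ by the maps $x\mapsto x+u\psi(x)$ gives, for smooth $\psi$,
\[
\iint\frac{\psi(x)-\psi(y)}{x-y}\,d\mu_*(x)d\mu_*(y)=\int W'\psi\,d\mu_*.
\]
A compactly supported $\mu$ is the image of $\mu_*$ under a bounded nondecreasing map $T$. By mollification and Fatou's lemma, the last relation holds for $\psi=T$ with $\le$ in place of equality. Apply $-\log r\ge1-r$ to $r=(T(x)-T(y))/(x-y)$, and use the uniform convexity of $V$ and of $V-t_*f$. This yields $\cE_{t_*,\ka_*}(\mu)-\cE_{t_*,\ka_*}(\mu_*)\ge\frac{\ep^2}2\int(T(x)-x)^2d\mu_*$.
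\end{proof}

Case (i) includes the Gaussian, Laguerre and Jacobi ensembles, and in particular the example of \cite{GMT}. For $V=x^2/2$ and $f=x^2$, case (ii) applies with $c_*=0$ and every $t_*<1/2$. This is the second transition line of \cite{G}.

From now on we assume Hypothesis C.

\begin{lem}\label{l:conf}
There are a compact interval $K\subset J$ and $\ep'>0$ with the following property. For $t$ near $t_*$ and all $c\in J$, the equilibrium measure of $W_{t,c}$ is supported in $K$, and $\zeta\ge1+\ep'|V|$ on $J\setminus K$.
\end{lem}

\begin{proof}
The points $x\vee c$ and $c_*\vee c$ either coincide or both lie between $x$ and $c_*$. By Hypothesis A,
\begin{equation}\label{fc}
|f(x\vee c)-f(c_*\vee c)|\le C(1+|V(x)|).
\end{equation}
So C(b) holds for $t$ near $t_*$, with $\ep/2$ in place of $\ep$. Normalize $W=W_{t,c}$ by $W(c_*)=0$. A fixed test measure shows that the minimal energy $E$ is bounded above. Since $\ell=2E-\int Wd\mu$ and $|x-y|\le(1+|x|)(1+|y|)$,
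\[
\zeta(x)\ge W(x)-2\log(1+|x|)+\int\bigl(W(y)-2\log(1+|y|)\bigr)d\mu(y)-2E\ge\frac\ep2|V(x)|-C.
\]
The sublevel sets of $|V|$ are compact, and the lemma follows.
\end{proof}

\section{Analytic Continuation of the Equilibrium Measure}\label{s:fam}

We construct a function $G$ which depends on $t$, on a small parameter $\om$, and on the following unknowns: the soft edges $z_i$, a point $\ga$ near $c_*$, a number $v$ near $v_*=2\pi^2\rho_*(c_*)$, and a polynomial $p$ of degree at most $n-2$ ($p=0$ if $n=1$). The hard edges stay fixed. Put
\begin{equation}\label{par}
g=tf,\quad \theta=g'(\ga),\quad g_1(z)=\frac{g'(z)-\theta}{z-\ga},\quad
\xi=\frac{\om\theta}v,\quad\eta=\frac{\om\theta^2}{v^2}.
\end{equation}
Let $X(z)=\prod_i(z-z_i)^{1/2}\sim z^n$, with cuts on the intervals $[z_{2i-1},z_{2i}]$. Let $Y(z)=((z-\ga)^2-\eta)^{1/2}\sim z$ and $R(z)=z-\ga+Y(z)$. With the principal logarithm, define
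\begin{equation}
\Theta(z)=v+\frac{\xi g_1(z)}{R(z)}+g'(z)\log(-R(z)).
\end{equation}

Take a thin rectangle, symmetric about $\R$, around the convex hull of the support of $\mu_*$. Cut it into rectangles $\Omega_-,\Omega_0,\Omega_+$ by two vertical lines close to $c_*$, one on each side. Set $B=0$ outside the rectangles, and
\[
B=\frac{V'}2\ \text{ in }\Omega_-,\qquad
B=\frac{V'}2\mp\frac{i\Theta}{2\pi}\ \text{ in }\Omega_0\cap\{\pm\operatorname{Im}z>0\},\qquad
B=\frac{V'-g'}2\ \text{ in }\Omega_+.
\]
Finally, taking the values of $B$ from inside each rectangle, put
\begin{equation}\label{G}
G=B+\frac{YH}X,\qquad
H(z)=p(z)-\sum_{\Omega=\Omega_-,\Omega_0,\Omega_+}\frac1{2\pi i}\oint_{\partial\Omega}\frac{B(u)X(u)}{Y(u)}\frac{du}{u-z}.
\end{equation}
The contours stay away from $c_*$. Hence $H$, and the function $h=2\pi iH/X_+$ near $c_*$, are analytic in all the parameters. The subscripts $\pm$ denote boundary values from above and below.

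We call real parameters \emph{admissible} in two cases. The first is $\om=0$, where we put $\de=0$. The second is $\om>0$, $\theta>0$, where $\de=\sqrt\eta$ must satisfy the \emph{gap equation}
\begin{equation}\label{gap}
\theta L=v,\qquad L:=\log\frac1\de .
\end{equation}
In this case $\xi=\eta L$ and $\om=\eta L^2$. Since $\theta$ vanishes at the critical point, $L$ is large and $\sigma:=\de L^2$ is small.

\begin{lem}\label{l:G}
For admissible parameters, $G$ is the Cauchy transform $\int\rho(x)(z-x)^{-1}dx$ of a real density $\rho$ on $\bigcup_i[z_{2i-1},z_{2i}]\setminus(\ga-\de,\ga+\de)$. On this set
\begin{equation}\label{jump}
G_++G_-=V'-g'\mathbf 1_{x>\ga}.
\end{equation}
Near $c_*$,
\begin{align}
2\pi^2\rho&=v+g'\log(2|x-\ga|)+(x-\ga)h&&\text{if }\om=0,\label{rho0}\\
2\pi^2\rho&=g'A+(h-Lg_1)Y,\quad A=\arccosh\frac{|x-\ga|}\de,&&\text{if }\om>0.\label{rho1}
\end{align}
In the gap, at $x=\ga+\de\cos\phi$ with $0<\phi<\pi$,
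\begin{equation}\label{force}
\pi(V'-2G)=g'(x)(\pi-\phi)+\de(Lg_1-h)\sin\phi .
\end{equation}
\end{lem}

\begin{proof}
The jumps of $B$ and $YH/X$ on the boundaries of the rectangles cancel, and $G=O(1/z)$ at infinity. We have $X_+=-X_-$ on the cuts. Also $\Theta_+-\Theta_-$ equals $-2\pi ig'$ for $x>\ga+\de$ and $0$ for $x<\ga-\de$. This gives \eqref{jump}. At the two real points of $\partial\Omega_0$, the function $(G-B_\pm)X$, with $B_\pm$ the expression for $B$ in $\Omega_\pm$, has an isolated singularity of at most logarithmic growth. It is therefore removable.

Near $c_*$, $\rho=-\pi^{-1}\operatorname{Im}G_+$ gives $2\pi^2\rho=\operatorname{Re}\Theta_++hY$, and \eqref{rho0} follows. For $\om>0$, the identity $\eta/R=z-\ga-Y$ and \eqref{gap} give
\[
\Theta=g'\log(-R/\de)-Lg_1Y.
\]
This proves \eqref{rho1}. In the gap $Y_+=i\de\sin\phi$ and $R_+=\de e^{i\phi}$. Hence $\Theta_+=-\Theta_-$, so $G$ is analytic there, and \eqref{force} holds.
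\end{proof}

The reason for the choice \eqref{par} is that it removes all logarithms from the moments of $\rho$.

\begin{lem}\label{l:mom}
Let $\psi$ be analytic near $[c_*,z_{2n}]$. There is an analytic function $m_\psi$ of all the parameters which equals $\int_{x>\ga}\psi\rho\,dx$ whenever the parameters are admissible.
\end{lem}

\begin{proof}
Fix $d>c_*$ close to $c_*$. The integral over $x>d$ is a contour integral of $\psi G$, and so it is analytic. For a function $\varphi$ analytic near $c_*$, put
\[
\mathcal I_0[\varphi]=\frac1{2\pi i}\oint\frac{\varphi\log(-R)}Y\,dz,\qquad
\mathcal I_1[\varphi]=\frac1{2\pi i}\oint\frac\varphi Y\,dz,
\]
over the circle with center $c_*$ which starts at $d$. Both integrals are analytic in $\ga$ and $\eta$. The function $\log(-R/\de)/Y$ is analytic across the gap, so collapsing the circle gives
\[
\int_{\ga+\de}^d\frac\varphi Y\,dx=\mathcal I_0[\varphi]+L\,\mathcal I_1[\varphi].
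\]
If $\eta=0$ and $\varphi(\ga)=0$, then $\mathcal I_1[\varphi]=0$ and $\mathcal I_0[\varphi]=\int_\ga^d\varphi(x)(x-\ga)^{-1}dx$.

Let $\Psi(x)=\int_\ga^x\psi g'$ and $\varphi=\Psi-\psi hY^2$. Since $A'=1/Y$, integration by parts in \eqref{rho1} gives $2\pi^2\int_{\ga+\de}^d\psi\rho=M_0+LM_1+L^2M_2$, where
\[
M_0=\Psi(d)\log R(d)-\mathcal I_0[\varphi],\quad
M_1=\Psi(d)-\mathcal I_1[\varphi]-\mathcal I_0[\psi g_1Y^2],\quad
M_2=-\mathcal I_1[\psi g_1Y^2].
\]
Regard $\eta$ as an independent variable in $Y$ and $R$. At $\eta=0$ we have $M_2=0$ and $M_1=\theta\int_\ga^d\psi$. Thus $M_2=\eta\widetilde M_2$ and $M_1=\theta\int_\ga^d\psi+\eta\widetilde M_1$, with analytic $\widetilde M_1,\widetilde M_2$. Therefore
\[
2\pi^2\int_{\ga+\de}^d\psi\rho\,dx=M_0+v\int_\ga^d\psi\,dx+\xi\widetilde M_1+\om\widetilde M_2 .
\]
The right side is analytic by \eqref{par}. At $\om=0$, an integration by parts identifies it with the integral of $\psi$ against \eqref{rho0}.
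\end{proof}

We now impose as many equations as there are unknowns:
\begin{equation}\label{sys}
\begin{gathered}
H(z_i)=0\ \text{ at the soft edges},\qquad\lim_{z\to\infty}zG(z)=1,\\
\int_{z_{2i}}^{z_{2i+1}}\frac{YH}X\,dx=0\quad(1\le i<n),\qquad m_1=\ka .
\end{gathered}
\end{equation}
Here $m_1$ is $m_\psi$ for $\psi=1$. The integrals can be written as contour integrals, so all the equations are analytic.

\begin{prop}\label{p:ift}
System \eqref{sys} has a solution which is real analytic in $(t,\ka,\om)$ near $(t_*,\ka_*,0)$. At this point $\rho=\rho_*$, $\ga=c_*$, $v=v_*$ and $\partial_\ka\ga=-1/\rho_*(c_*)$.
\end{prop}

\begin{proof}
Take $t=t_*$, $\om=0$, $\ga=c_*$, $v=v_*$ and the edges of $\mu_*$. Let $G_*$ be the Cauchy transform of $\mu_*$. By \eqref{EL} it satisfies \eqref{jump} almost everywhere, so $(G_*-B)X$ is analytic in each rectangle. This function vanishes at $c_*$, because $g'(c_*)=0$ and $v_*=2\pi^2\rho_*(c_*)$. Hence $(G_*-B)X/Y$ is analytic in each rectangle, and it has the same jumps and growth as $H$. It therefore equals $H$ for some $p$, and \eqref{sys} holds. By regularity, $H$ has simple zeros at the soft edges and does not vanish at the hard ones.

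Consider a variation of the unknowns and of $\ka$, denoted by a dot, which solves the linearized system. We claim that $X\dot G$ is entire. It has no jumps, by \eqref{jump}. It has no pole at a soft edge, since $H(z_i)=0$. It is regular at $c_*$, since $\dot\Theta=\dot v-\dot\ga\,g'(z)/(z-c_*)$ is analytic there.

The normalization gives $\dot G=O(z^{-2})$, so $X\dot G$ is a real polynomial of degree at most $n-2$. The integral of $\dot G$ over each $(z_{2i},z_{2i+1})$ vanishes, so this polynomial has $n-1$ zeros. Hence $\dot G=0$.

Evaluating $X\dot G$ at a soft edge gives $\dot H(z_i)+\frac12H'(z_i)\dot z_i=0$. The linearized edge equation is $\dot H(z_i)+H'(z_i)\dot z_i=0$. Thus $\dot z_i=0$. Since $\dot\rho=0$, the last equation of \eqref{sys} gives $\dot\ka=-\rho_*(c_*)\dot\ga$.

If $\dot\ka=0$, then $\dot\ga=0$. Evaluating $\dot G$ at $c_*$ then gives $\dot v=0$, and finally $\dot p=\dot H=0$. So the Jacobian is nonzero, and the implicit function theorem applies.
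\end{proof}

Let $\ga_0,v_0,\rho_0$ be the values of $\ga,v,\rho$ for this solution at $\om=0$. They depend on $(t,\ka)$. Define
\begin{equation}\label{aq}
a(t,\ka)=\frac{tf'(\ga_0)}{v_0},\qquad
q(t,\ka)=\begin{cases}a^{-4}e^{-2/a},&a>0,\\0,&a\le0.\end{cases}
\end{equation}
The function $a$ is analytic and vanishes at the critical point. The function $q$ is $C^\infty$.

\begin{theo}\label{t:eq}
In a neighborhood of $(t_*,\ka_*)$ there is a $C^\infty$ function $c(t,\ka)=\ga_0+O(q)$ such that the equilibrium measure $\mu_{t,\ka}=\rho\,dx$ of $W_{t,c}$ has mass $\ka$ to the right of $c$. It has the following properties.
\begin{enumerate}
\item If $a\le0$, then $c=\ga_0$ and $\rho=\rho_0$ is given near $c$ by \eqref{rho0}. In particular, $\rho$ has a logarithmic peak at $c$ when $a<0$.
\item If $a>0$, then the support has an additional gap $(\ga-\de,\ga+\de)$ containing $c$, with $\de=e^{-1/a}(1+O(q))$. Near the gap $\rho$ is given by \eqref{rho1}.
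\item The edges $z_i$ and the moment $s(t,\ka)=\int_{x>c}f\rho\,dx$ are analytic functions of $(t,\ka,q)$.
\end{enumerate}
\end{theo}

\begin{proof}
{\it Step 1: the gap equation.} For $a\le0$ take $\om=0$. For $a>0$ write $\theta/v=a+\om b$, where $b(t,\ka,\om)$ is analytic. Equation \eqref{gap} reads $\om=(v/\theta)^2e^{-2v/\theta}$. The substitution $\om=a^2qu$ turns it into
\[
u=(1+aqub)^{-2}\exp\frac{2qub}{1+aqub}.
\]
Treat $q$ as an independent variable. By the implicit function theorem there is an analytic solution $u(t,\ka,q)=1+O(q)$. So $\om$ is analytic in $(t,\ka,q)$, and $v/\theta=1/a+O(q)$. This gives the formula for $\de$. By Lemma \ref{l:mom} it also gives (3), once $\rho$ is identified as the equilibrium density.

{\it Step 2: positivity of $\rho$.} Outside any fixed neighborhood of $c_*$, positivity follows by continuity from the regularity of $\mu_*$. At the edges we use the behavior of $H$ noted in Proposition \ref{p:ift}. If $a\le0$, then $\theta\le0$, and \eqref{rho0} gives
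\begin{equation}\label{low0}
\rho\ge v/4\pi^2
\end{equation}
in a fixed neighborhood of $c_*$.

Let $a>0$ and $y=x-\ga$. Then \eqref{rho1} reads $2\pi^2\rho=\theta A+g_1(yA-LY)+hY$. Put $r=|R|=\de e^A$. We have
\[
|y|-|Y|=\de e^{-A},\qquad L=A+\log\frac1r,\qquad|Y|\le r\min(1,A).
\]
Therefore
\[
|g_1(yA-LY)+hY|\le C\Bigl(\de A+|Y|\log\frac1r\Bigr)\le C\Bigl(\de L+r\log^2\frac1r\Bigr)\frac AL .
\]
Since $\theta=v/L$ and $r\le2|y|$, on the support in a fixed neighborhood of $c_*$ we get
\begin{equation}\label{low1}
\frac v{4\pi^2}\,\frac A{A+\log(1/r)}\le\rho\le C.
\end{equation}

{\it Step 3: the point $c$.} For $a\le0$ put $c=\ga$. For $a>0$, formula \eqref{force} shows that in the gap
\begin{equation}\label{force2}
V'-2G=\frac\theta\pi(\pi-\phi)(1+O(\sigma)),\qquad V'-g'-2G=-\frac\theta\pi\phi\,(1+O(\sigma)).
\end{equation}
Thus $0<V'-2G<g'$, and there is a unique $c$ in the gap with
\begin{equation}\label{c}
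\int_{\ga-\de}^{\ga+\de}(V'-2G)\,dx=\int_c^{\ga+\de}g'\,dx.
\end{equation}
Write $c=\ga+\de y_c$, insert \eqref{force} and divide by $\theta\de$. We obtain an equation for $y_c$ which is analytic in $t,\ka,\om,\de,\de/\theta$ and $\de L/\theta$. When the last two variables vanish, it reduces to $1-y_c=1$. Hence $y_c$ is analytic in these variables, and $c-\ga=O(\de\sigma)=O(\om)$.

Each of $\de$, $\de/\theta$, $\de L/\theta$ has the form $a^{-j}e^{-1/a}$ times an analytic function of $(t,\ka,q)$. So it is $C^\infty$ when extended by zero to $a\le0$. Therefore $c$ is $C^\infty$.

{\it Step 4: conditions \eqref{EL}.} By \eqref{jump}, \eqref{sys} and \eqref{c}, the function $W_{t,c}-2U$ equals one constant $\ell$ on the whole support. By \eqref{force2}, $\zeta$ increases on $(\ga-\de,c)$ and decreases on $(c,\ga+\de)$. More precisely, for $|y|\le1$,
\begin{equation}\label{zeta}
\zeta(\ga+\de y)=\frac{\theta\de}\pi\bigl(\chi(y)+O(\sigma)\bigr),\qquad
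\zeta(\ga+\de y)\ge C^{-1}\theta\de(1-|y|)^{3/2},
\end{equation}
where $\chi(y)=\sqrt{1-y^2}-|y|\arccos|y|$.

Outside the soft edges, $\zeta$ is positive nearby because $H'(z_i)$ is close to its nonzero critical value. On the rest of $J$ off the support, $\zeta$ differs from the corresponding function for $\mu_*$ by $o(1)(1+|V|)$, by \eqref{fc}. So it is positive by regularity and Lemma \ref{l:conf}.
\end{proof}

The proof shows that the densities $\rho$ and $\rho_0$ are uniformly bounded in $L^{3/2}(\R)$, and in $L^2$ near $c_*$. For $a>0$ the continued density $\rho_0$ is negative on an exponentially small interval. This is the source of the singularity.

\section{The Essential Singularity of the Free Energy}\label{s:free}

Define
\begin{equation}
F(t,\ka)=\cE_{t,\ka}(\mu_{t,\ka})=I(\rho)+\int V\rho\,dx-t\int_{x>c}f\rho\,dx.
\end{equation}
Let $F^{\reg}$ be the last expression with $\rho_0,\ga_0$ in place of $\rho,c$. We show in Section \ref{s:N} that $F$ is the limit of $F_N$.

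\begin{theo}\label{t:F}
Near $(t_*,\ka_*)$ the function $F^{\reg}$ is real analytic and $F$ is $C^\infty$. For $a\le0$ we have $F=F^{\reg}$, and for $a>0$,
\begin{equation}\label{sing}
F-F^{\reg}=\frac{v_0^2}{16\pi^2}\,a^2e^{-2/a}\Bigl(1+O\bigl(a^{-5}e^{-1/a}\bigr)\Bigr).
\end{equation}
Moreover, $\partial_tF=-s$ is a convergent power series in $q$ with coefficients analytic in $(t,\ka)$. The function $F$ is not analytic at any boundary point of the set $\{a>0\}$.
\end{theo}

\begin{proof}
Let $\rho_1,\rho_2$ be any two densities from the families $\rho$ and $\rho_0$, possibly at different parameters. Attach the index $i$ to the objects belonging to $\rho_i$. For the family $\rho_0$ we take $c=\ga_0$ and define $\zeta$ by \eqref{EL}; it still vanishes on the support. Both masses equal $1$ and $\int\zeta_i\rho_i=0$. Expanding the quadratic form $I$ gives the exact identity
\[
E_{W_1}(\rho_1)-E_{W_2}(\rho_2)=\frac12\int(W_1-W_2)(\rho_1+\rho_2)+\frac12\int(\zeta_2\rho_1-\zeta_1\rho_2).
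\]
Here $E_{W_i}(\rho_i)=F_i-t_i(1-\ka_i)f(c_i)$.

Let $D$ be the largest of $|c_1-c_2|$ and the distances between corresponding soft edges. By the $L^2$ bound near $c_*$,
\[
\int f(x\vee c_j)\rho_i\,dx=s_i+(1-\ka_i)f(c_j)+O(D^{3/2}).
\]
Near the soft edges $\zeta_i$ is Lipschitz and $\rho_j$ is bounded, so these regions contribute $O(D^2)$ to $\int\zeta_i\rho_j$. Let $\Gamma_i$ be the small gap of $\rho_i$, which may be empty. We obtain
\begin{equation}\label{trap}
\begin{aligned}
F_1-F_2={}&-(t_1-t_2)\frac{s_1+s_2}2-(\ka_1-\ka_2)\frac{t_1f(c_1)+t_2f(c_2)}2\\
&+\frac12\int_{\Gamma_2}\zeta_2\rho_1-\frac12\int_{\Gamma_1}\zeta_1\rho_2+O(D^{3/2}).
\end{aligned}
\end{equation}
We use this formula three times.

First take both densities from the family $\rho_0$. There are no small gaps, so
\begin{equation}\label{dF}
dF=-s\,dt-tf(c)\,d\ka
\end{equation}
holds for this family. Its right side is analytic, hence so is $F^{\reg}$.

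Next take both densities from the family $\rho$, at nearby points of $\{a>0\}$. The gap integrals are then of second order in the displacement of the ends of the gap. So \eqref{dF} holds for $F$ on $\{a>0\}$.

Finally take $\rho_1=\rho$ and $\rho_2=\rho_0$ at one point of $\{a>0\}$. Then $D=O(\om)$, and
\[
F-F^{\reg}=-\frac12\int_{\ga-\de}^{\ga+\de}\zeta\rho_0\,dx+O(\om^{3/2}).
\]
We have $v_0=\theta L+O(\om)$ and $\ga_0=\ga+\de y_0$ with $y_0=O(\sigma)$. By \eqref{rho0},
\[
2\pi^2\rho_0(\ga+\de y)=\theta\Bigl(\log(2|y-y_0|)+O\bigl(\sigma(1+|\log|y-y_0||)\bigr)\Bigr).
\]
The function $\chi$, extended by zero, is Lipschitz. Also
\[
\int_0^1\sqrt{1-y^2}\,\log(2y)\,dy=-\frac\pi8,\qquad\int_0^1y\arccos y\,\log(2y)\,dy=0,
\]
so that $\int_{-1}^1\chi(y)\log(2|y|)\,dy=-\pi/4$. Together with \eqref{zeta} this gives
\[
F-F^{\reg}=\frac{\theta^2\de^2}{16\pi^2}(1+O(\sigma))+O(\de^3L^3).
\]
Since $\theta=v_0a(1+O(q))$ and $\de=e^{-1/a}(1+O(q))$, we get \eqref{sing}.

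By \eqref{sing}, $F-F^{\reg}$ vanishes to infinite order on $\{a\le0\}$. Hence \eqref{dF} holds for $F$ in the whole neighborhood. Theorem \ref{t:eq} now shows that $F$ is $C^\infty$, and it gives the series for $\partial_tF$. At a boundary point of $\{a>0\}$, the function $F-F^{\reg}$ is flat but not locally zero, so it is not analytic.
\end{proof}

\noindent{\it Remark.} The sign of $a$ is that of $tf'(\ga_0)$, and $\partial_\ka\ga_0\ne0$. This determines the local phase diagram. If $t_*=0$ and $f'(c_*)\ne0$, the transition line is $t=0$, as predicted in \cite{GMT}. If $f'$ changes sign at $c_*$, the analytic curve $\ga_0(t,\ka)=c_*$ is a transition line. For $t_*=0$ it crosses the line $t=0$ transversally, and the two phases alternate in the four sectors, as predicted in \cite{G}. Formula \eqref{sing} is uniform at the crossing.

\section{Free Energy and Eigenvalues for a Finite $N$}\label{s:N}

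Let $\mathbb P_t$ be the probability measure obtained by normalizing the integrand of \eqref{Z}. Let $\mu_N=N^{-1}\sum_j\de_{x_j}$ be the empirical measure, and put $x_-=x_{(N-k)}$, $x_+=x_{(N-k+1)}$.

\begin{theo}\label{t:N}
There is a neighborhood $\cU$ of $(t_*,\ka_*)$ with the following property. For all $\ep,D>0$ there is $C$ such that, if $N\ge C$ and $(t,\ka)=(t,k/N)\in\cU$, then
\begin{equation}\label{FN}
|F_N(t,\ka)-F(t,\ka)|\le C\,\frac{\log^3N}N,
\end{equation}
and with $\mathbb P_t$-probability at least $1-N^{-D}$,
\begin{gather}
\sup_x\bigl|(\mu_N-\mu_{t,\ka})((x,\infty))\bigr|+|s_N-s(t,\ka)|\le C\,\frac{\log^3N}N,\label{rig}\\
|x_+-x_--2\de|\le\ep\de+C\,\frac{\log^4N}N.\label{spacing}
\end{gather}
\end{theo}

The proof uses a deterministic estimate. For $K=[-1,1]$ and $W=0$, bounds of this type are due to Blatt and Totik \cite{B,T}.

\begin{prop}\label{p:disc}
Let $W$ have an equilibrium measure $\mu$ supported in $K$, with a density in $L^{3/2}$. Let $P(z)=\prod_{j=1}^N(z-x_j)$ with distinct $x_j\in K$. Suppose that for some $\lambda\ge\log N$ and all $j$,
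\begin{equation}\label{hypP}
|P'(x_j)|e^{-NW(x_j)/2}\ge e^{-\lambda}\max_K|P|e^{-NW/2}.
\end{equation}
Then, for large $N$,
\[
\sup_x|(\mu_N-\mu)((x,\infty))|\le\frac{C\lambda\log N}N,\qquad
\zeta(x_j)+\Bigl|\frac{\log|P'(x_j)|}N-U(x_j)\Bigr|\le\frac{C\lambda}N .
\]
The constants depend only on $K$ and on the $L^{3/2}$ norm of the density.
\end{prop}

Its proof is postponed to Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{t:N}]
Write the integrand of \eqref{Z}, without the factors $w$, as $\exp(-\beta N^2\cE^N(x)/2)$.

{\it Step 1: moving one point.} We need two consequences of Markov's inequality $\|P'\|_{I}\le2N^2|I|^{-1}\|P\|_I$, valid for an interval $I$ and $\deg P\le N$. Let $W$ be H\"older on an interval $K'\subset K$ whose length is bounded below. On subintervals of length $N^{-C}$ the function $NW$ varies by $O(1)$. Therefore
\begin{equation}\label{Mark}
\max_{K'}|P'|e^{-NW/2}\le N^C\max_{K'}|P|e^{-NW/2}.
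\end{equation}
For the same reason, $\Pi=|P|e^{-NW/2}$ stays above a fixed fraction of its maximum over $K$ on some interval of length $N^{-C}$. Hence
\begin{equation}\label{Nik}
\int_K\Pi^\beta w\,dy\ge N^{-C}\max_K\Pi^\beta.
\end{equation}

Fix all the points except $x_j=y$, and let $c_j$ be the $k$-th largest of the others. Then $Ns_N$ equals $f(y\vee c_j)$ plus a constant. So the conditional density of $y$ is proportional to $\Pi_j^\beta w$, where
\[
\Pi_j(y)=\prod_{i\ne j}|y-x_i|\;e^{-NW_{t,c_j}(y)/2}.
\]
By \eqref{BW} and Lemma \ref{l:conf}, $\int_{J\setminus K}\Pi_j^\beta w\le Ce^{-\beta N/2}\max_K\Pi_j^\beta$. Together with \eqref{Nik}, applied in each variable, this shows that $Z_N<\infty$. It also shows, by a union bound over $j$, that with probability at least $1-\frac12N^{-D}$,
\begin{equation}\label{good}
x_j\in K\quad\text{and}\quad\Pi_j(x_j)\ge N^{-C}\max_K\Pi_j\qquad\text{for all }j.
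\end{equation}
Applying \eqref{Nik} to one variable after another, we also obtain
\begin{equation}\label{Zlow}
Z_N\ge N^{-CN}e^{-\beta N^2\cE^N(x)/2}\qquad\text{for every }x\in K^N.
\end{equation}

{\it Step 2: localization of $x_\pm$.} Since $\partial_\ka c\ne0$ at the critical point, there is a small open interval $I_0\ni c_*$ which is covered by the map $\ka'\mapsto c(t,\ka')$ for every $t$ near $t_*$.

Let $N\to\infty$ and $(t,k/N)\to(t_*,\ka_*)$. If $x\in K^N$ and $\mu_N\to\mu$ weakly, then truncating the logarithm gives $\liminf\cE^N(x)\ge\cE_{t_*,\ka_*}(\mu)$. For the configuration $x^*$ of quantiles of $\mu_*$ one has $\limsup\cE^N(x^*)\le\cE_{t_*,\ka_*}(\mu_*)$. These are the standard estimates in the proof of the large deviation principle \cite{BG}, \cite[Section 2.6]{AGZ}; the extra term $ts_N$ is continuous in these limits.

If $\mu=\mu_*$, then $x_\pm\to c_*$, because $\rho_*(c_*)>0$. By C(d) and compactness, there are $\cU$ and $\ep_0>0$ such that, for large $N$, $\cE^N(x)\ge\cE^N(x^*)+\ep_0$ whenever $x\in K^N$ and $\{x_-,x_+\}\not\subset I_0$. By \eqref{Zlow}, such configurations have probability at most $e^{-\beta\ep_0N^2/4}$.

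Call a configuration \emph{good} if it satisfies \eqref{good} and $x_\pm\in I_0$. Good configurations have probability at least $1-N^{-D}$. In Steps 3 and 4 we fix one of them.

{\it Step 3: a common potential for the two groups.} Let $P(z)=\prod_j(z-x_j)$, and put
\[
M_-=\max_{K\cap(-\infty,x_+]}|P|e^{-NV/2},\qquad M_+=\max_{K\cap[x_-,\infty)}|P|e^{-N(V-g)/2}.
\]
If $x_j\le x_-$, then $c_j=x_+$, and $W_{t,c_j}-V$ is constant to the left of $x_+$. If $x_j\ge x_+$, then $c_j=x_-$, and $W_{t,c_j}=V-g$ to the right of $x_-$. Hence \eqref{good} gives
\begin{equation}\label{two}
\begin{aligned}
|P'(x_j)|e^{-NV(x_j)/2}&\ge N^{-C}M_-&&\text{if }x_j\le x_-,\\
|P'(x_j)|e^{-N(V-g)(x_j)/2}&\ge N^{-C}M_+&&\text{if }x_j\ge x_+.
\end{aligned}
\end{equation}
Each of $x_-,x_+$ also lies in the interval attached to the other group. Comparing \eqref{two} with \eqref{Mark} at these two points, we get
\[
M_-e^{Ng(x_-)/2}\le N^CM_+,\qquad M_-e^{Ng(x_+)/2}\ge N^{-C}M_+.
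\]
By continuity there is $c'\in[x_-,x_+]$ with $N^{-C}\le M_-e^{Ng(c')/2}/M_+\le N^C$. Now \eqref{two} says that \eqref{hypP} holds for $W=W_{t,c'}$ with $\lambda=C\log N$.

Since $c'\in I_0$, we have $c'=c(t,\ka')$ for some $\ka'$. Apply Proposition \ref{p:disc} at the point $x=c'$, where $|\mu_N((c',\infty))-\ka|\le1/N$. It gives $|\ka'-\ka|\le CN^{-1}\log^2N$, and therefore
\begin{equation}\label{cc}
|c'-c(t,\ka)|\le CN^{-1}\log^2N.
\end{equation}
So \eqref{hypP} also holds for the nonrandom potential $W=W_{t,c(t,\ka)}$, with $\lambda=C\log^2N$.

Proposition \ref{p:disc} now bounds the first term of \eqref{rig}. The bound on the second term follows, since $f\mathbf 1_{x>c}$ has bounded variation on $K$ and $N\mu_N((c,\infty))=k+O(\log^3N)$. We also obtain
\begin{equation}\label{zsmall}
\zeta(x_j)\le CN^{-1}\log^2N\qquad\text{for all }j.
\end{equation}

{\it Step 4: the spacing.} By \eqref{rig}, if $x_+>c$ then $\mu_{t,\ka}((c,x_+))\le CN^{-1}\log^3N$. Suppose that $u=x_+-\ga-\de$ exceeds both $\ep\de/2$ and $1/N$. On the right half of $[\ga+\de,x_+]$, the bounds \eqref{low0} and \eqref{low1} give $\rho\ge1/(C\log N)$, with $C$ depending on $\ep$. So $u\le CN^{-1}\log^4N$. The same argument applies to $x_-$. This proves the upper bound on $x_+-x_-$ in \eqref{spacing}.

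For the lower bound we may assume that $\ep<1$ and $\de\ge N^{-1}\log^4N$. Then $\theta=v/L\ge1/(C\log N)$. By \eqref{zeta} and \eqref{zsmall}, no $x_j$ lies in the interval $|x-\ga|\le(1-\ep/2)\de$. By \eqref{cc} and $c-\ga=O(\de\sigma)$, this interval contains $c'\in[x_-,x_+]$. So it is contained in $[x_-,x_+]$, which proves \eqref{spacing}.

{\it Step 5: the free energy.} We have
\[
\cE^N(x)=-\frac1{N^2}\sum_j\log|P'(x_j)|+\int Vd\mu_N-ts_N.
\]
For a good configuration, Proposition \ref{p:disc} allows us to replace $N^{-1}\log|P'(x_j)|$ by $(W(x_j)-\ell)/2$, with error $O(N^{-1}\log^2N)$. The functions $V$ and $W$ have bounded variation on $K$, and $(W-\ell)/2=U$ on the support of $\mu_{t,\ka}$. So \eqref{rig} gives $\cE^N(x)=F+O(N^{-1}\log^3N)$.

Good configurations carry at least half of $Z_N$, and $\int_Kw<\infty$. This bounds $Z_N$ from above, while \eqref{Zlow} bounds it from below. Together the two bounds give \eqref{FN}.
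\end{proof}

\section{Large Deviations and the Double Scaling Limit}\label{s:ld}

In this section $t_*=0$, $f$ is not constant, and $k/N\to\ka_*$. We drop the argument $\ka_*$, and put
\[
\Lambda(t)=F(0)-F(t),\qquad\Lambda^{\reg}(t)=F(0)-F^{\reg}(t),\qquad s_*=\Lambda'(0)=\int_{x>c_*}f\,d\mu_*.
\]
Let $\Phi$ and $\Phi^{\reg}$ be the Legendre transforms of $\Lambda$ and $\Lambda^{\reg}$, taken over a small interval $|t|\le t_0$.

\begin{theo}\label{t:ld}
We have $\Lambda''(0)>0$. For $s>s_*$ close to $s_*$,
\begin{equation}\label{ld}
\lim_{N\to\infty}\frac2{\beta N^2}\log\mathbb P_0(s_N\ge s)=-\Phi(s).
\end{equation}
The same holds for $\mathbb P_0(s_N\le s)$ when $s<s_*$. Near $s_*$, the function $\Phi$ is $C^\infty$ and $\Phi^{\reg}$ is analytic.

Define $t_s$ by $(\Lambda^{\reg})'(t_s)=s$. If $a(t_s)\le0$, then $\Phi(s)=\Phi^{\reg}(s)$. Otherwise $\Phi(s)-\Phi^{\reg}(s)$ is given by the right side of \eqref{sing} at $t=t_s$.

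In particular, let $f'(c_*)\neq0$. Then $\Phi=\Phi^{\reg}$ on the side $f'(c_*)(s-s_*)\le0$. On the other side, for some $C_*>0$,
\begin{equation}\label{Phi}
\Phi(s)-\Phi^{\reg}(s)\sim C_*(s-s_*)^2\exp\left(-\frac{4\pi^2\rho_*(c_*)\Lambda''(0)}{f'(c_*)(s-s_*)}\right),\qquad s\to s_*.
\end{equation}
\end{theo}

\begin{proof}
Choose a smooth signed measure $\nu$ of mass zero with $\int f\,d\nu>I(\nu)$, supported in a compact subset of the interior of the support of $\mu_*$, to the right of $c_*$. A small multiple of any such measure with $\int f\,d\nu>0$ will do. Use $\mu_*+t\nu$ as a test measure for $E_{W_{t,c(t)}}$. Since $c(t)-c_*=O(t)$, we obtain
\[
\Lambda(t)\ge s_*t+t^2\Bigl(\int f\,d\nu-I(\nu)\Bigr)+O(|t|^3).
\]
So $\Lambda''(0)>0$, and the smoothness statements follow from Theorem \ref{t:F}.

By \eqref{FN}, $\frac2{\beta N^2}\log\mathbb E_0e^{\beta N^2ts_N/2}\to\Lambda(t)$. Chebyshev's inequality gives the upper bound in \eqref{ld}. For the lower bound, choose $t>0$ with $\Lambda'(t)$ slightly larger than $s$. By \eqref{rig} and \eqref{dF}, $s_N\to\Lambda'(t)$ in $\mathbb P_t$-probability. A change of measure gives $\liminf\frac2{\beta N^2}\log\mathbb P_0(s_N\ge s)\ge\Lambda(t)-t\Lambda'(t)$. Now let $\Lambda'(t)\downarrow s$. The lower tail is treated in the same way.

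The function $ts-\Lambda(t)$ is uniformly concave. At $t_s$ its value is $\Phi^{\reg}(s)+(F-F^{\reg})(t_s)$, and its slope is $O(q(t_s))$ by Theorem \ref{t:eq}. So its maximum differs from this value by $O(q(t_s)^2)$, which is absorbed by the error in \eqref{sing}.

If $f'(c_*)\ne0$, then by \eqref{aq} there is a constant $b_*$ such that
\begin{equation}\label{tau}
\frac1{a(t)}=\frac\tau t+b_*+O(t),\qquad\tau=\frac{2\pi^2\rho_*(c_*)}{f'(c_*)}.
\end{equation}
Also $1/t_s=\Lambda''(0)/(s-s_*)+\mathrm{const}+O(s-s_*)$. Substitution in \eqref{sing} gives \eqref{Phi}.
\end{proof}

The gap is visible at finite $N$ once $\de$ exceeds the typical spacing. This happens on a logarithmic scale of the coupling.

\begin{cor}\label{c:ds}
Let $f'(c_*)\ne0$, $k=\ka_*N+O(1)$ and $t=\tau y/\log N$, with $y\in\R$ fixed. If $y>1$, then
\[
N^{1/y}(x_+-x_-)\longrightarrow2e^{-b_*}\qquad\text{in $\mathbb P_t$-probability}.
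\]
If $y\le1$, then $x_+-x_-\le CN^{-1}\log^4N$ with probability tending to one.
\end{cor}

\begin{proof}
For $y\le0$ we have $\de=0$. For $y>0$, replacing $\ka_*$ by $k/N$ changes $1/a$ by $O(1/(N|t|))$. So \eqref{tau} and Theorem \ref{t:eq} give $\de\sim e^{-b_*}N^{-1/y}$. Now apply \eqref{spacing}.
\end{proof}

\noindent{\it Example.} Take the sum of the upper half of the spectrum in the Gaussian ensemble: $V=x^2/2$, $f=x$, $\ka_*=1/2$. The solution of \eqref{sys} with $\om=0$ has $\ga_0=t/2$ and
\[
\rho_0\Bigl(\frac t2+u\Bigr)=\frac{\sqrt{r^2-u^2}}{2\pi}+\frac t{2\pi^2}\log\frac{|u|}{r+\sqrt{r^2-u^2}},\qquad
r=\frac t\pi+\sqrt{4+\frac{t^2}{\pi^2}}.
\]
Comparison with \eqref{rho0} gives $v_0=\pi r-t\log(4r)$. Hence $\tau=2\pi$ and $b_*=1-\log8$. As $t\downarrow0$,
\[
\de\sim\frac8e\,e^{-2\pi/t},\qquad F-F^{\reg}\sim\frac4{\pi^2e^2}\,t^2e^{-4\pi/t}.
\]
For $t=2\pi y/\log N$ with $y>1$, the central spacing is asymptotic to $(16/e)N^{-1/y}$, for every $\beta>0$.

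\appendix
\section{Proof of Proposition \ref{p:disc}}\label{app}

Since the density lies in $L^{3/2}$, H\"older's inequality shows that $U$ is H\"older continuous on $\C$ with exponent $1/3$. It also gives $\mu(I)\le C|I|^{1/3}$ for intervals $I$. Put
\[
u=\log|P|-NU,\qquad m=\frac{N\ell}2+\log\max_K|P|e^{-NW/2}.
\]
By \eqref{BW}, $u\le m$ on $\C$. Since $u(\infty)=0$, we have $m\ge0$. Condition \eqref{hypP} reads
\begin{equation}\label{A1}
\log|P'(x_j)|\ge NU(x_j)+m+\frac N2\zeta(x_j)-\lambda.
\end{equation}

On the disc $|z-x_j|\le N^{-3}$ we have $|P|\le Ce^{NU(x_j)+m}$. Cauchy's estimate gives $|P'(x_j)|\le CN^3e^{NU(x_j)+m}$. With \eqref{A1} this yields
\begin{equation}\label{A2}
N\zeta(x_j)\le C\lambda,\qquad\log|P'(x_j)|=NU(x_j)+m+O(\lambda).
\end{equation}
Cauchy's estimate and \eqref{A1} also give, for $|z-x_j|\le N^{-3}/2$,
\[
|P(z)-P'(x_j)(z-x_j)|\le CN^6e^\lambda|z-x_j|^2|P'(x_j)|.
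\]
Let $r=e^{-8\lambda}\le N^{-8}$. On the circle $|z-x_j|=r$ it follows that $|P|\ge\frac12r|P'(x_j)|$, and so $u\ge m-C\lambda$.

Outside the union of these $N$ discs the function $u$ is superharmonic, and it is harmonic at infinity. By the minimum principle, $u\ge m-C\lambda$ there. At infinity this gives $m\le C\lambda$, and \eqref{A2} becomes the second assertion of the proposition. We also have $|u|\le C\lambda$ for $\operatorname{Im}z\ge r$.

In the upper half-plane, the harmonic conjugate of $u$ is
\[
\tilde u(z)=N\int\arg(z-x')\,d(\mu_N-\mu)(x').
\]
The gradient estimate for harmonic functions gives $|\nabla\tilde u(x+iy)|\le C\lambda/y$ for $y\ge2r$. Both measures have mass one and are supported in $K$, so $|\tilde u(x+iN)|\le C$. Integrating in $y$, we obtain
\begin{equation}\label{A3}
|\tilde u(x+iN^{-6})|\le C\lambda\log N,\qquad x\in\R.
\end{equation}

The function $x'\mapsto\pi^{-1}\arg(x+iN^{-6}-x')$ takes values in $[0,1]$. It differs from $\mathbf 1_{x'>x}$ by at most $N^{-3}$ when $|x'-x|\ge N^{-3}$. Apply \eqref{A3} at the points $x\pm N^{-3}$. Since $\mu([x-2N^{-3},x+2N^{-3}])\le C/N$, this bounds $(\mu_N-\mu)((x,\infty))$ on both sides by $C\lambda\log N/N$, which is the first assertion.\qed

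\end{document}
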